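\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\s{\sigma}\def\l{\lambda}\def\g{\gamma}\def\om{\omega}
\def\e{\varepsilon}\def\k{\varkappa}\def\p{\partial}\def\Th{\Theta}
\def\C{\mathbb{C}}\def\PP{\mathbb{P}}\def\wt{\widetilde}
\def\mf{\mathcal{F}}\def\A{\mathcal{A}}\def\Y{\mathcal{Y}}\def\LL{\mathcal{L}}
\def\Wr{\mathop{\rm Wr}\nolimits}
\def\proof{\noindent{\bf Proof:} }\def\qed{\hfill$\blacksquare$\medskip}

\title{Separation of variables for the $A_n$ elliptic\\
Calogero-Moser and Ruijsenaars systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The separated variables of Kuznetsov, Nijhoff and Sklyanin are defined for
any number of particles, but a generating function of the separating
transform has been available only up to $A_3$ for the elliptic
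Calogero-Moser system and up to $A_2$ for the Ruijsenaars system. We obtain
it for both systems and all $A_n$, as the stationary value of an explicit
function of a triangular array. We prove that it has exactly
$(n-1)!\,n^{n-2}$ branches and that these give all solutions of the equations
for the momenta. In the Calogero-Moser case the branches are analytic
continuations of each other, and for $n\ge3$ their monodromy group is not
solvable.
\end{abstract}

\newpage

\section{Introduction}

Separation of variables (SoV) replaces an integrable system with many degrees
of freedom by several one-dimensional problems \cite{S}. For the elliptic
Calogero-Moser system (CMS) \cite{C,Mo} and the Ruijsenaars system \cite{R},
separated variables were found by Kuznetsov, Nijhoff and Sklyanin \cite{KNS}
as the poles of a normalized eigenvector of the Lax matrix. This definition
works for any number $N=n+1$ of particles, but it is implicit. To write the
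canonical transform through a generating function one has to solve a system
of nonlinear equations for the momenta and then integrate. In \cite{KNS} this
was done for $n\le2$. Mangazeev \cite{M} solved the $A_3$ case of the CMS by
taking the classical limit of a conjectured quantum kernel. He observed that
the answer is multi-valued, and left open the higher ranks and the
relativistic case.

Several related results hold in every rank. Kuznetsov and Sklyanin \cite{KS}
showed that a composition of B\"acklund transformations separates variables.
In the trigonometric quantum case Kuznetsov, Mangazeev and Sklyanin \cite{KMS}
turned this idea into a factorized separating operator for Jack polynomials.
For Hitchin systems SoV has been interpreted through Hilbert schemes
\cite{GNR} and, in genus at least two, through Lagrangian correspondences
\cite{DDX,CX}. As far as we know, the elliptic generating function has not
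been found beyond the cases of \cite{KNS,M}, and its branches have not been
counted.

In this paper we solve both problems for all $n$. The starting point is that
the inverse transform is explicit: the positions of the particles are the
zeros of a Wronskian of $n$ functions $e^{\l_kt}\s(t-u_k)$, one for each
separated pair. The zeros of its leading minors form a triangular array, and
the generating function is the stationary value of a product of
$\s$-functions on this array. The same Wronskian shows that the number of
branches is
\begin{equation}\label{dn}
d_n=(n-1)!\,n^{n-2},\qquad d_2,d_3,d_4,d_5=1,\,6,\,96,\,3000 .
\end{equation}
The proofs make no assumption about the quantum problem.

Some of our tools are borrowed. We read an eigenvector of the Lax matrix as
the residues of a quasi-periodic function, following Krichever \cite{K}. The
product of $\s$-functions is a master function of the elliptic Bethe ansatz
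\cite{FV}, and its shape follows the chain of kernels in \cite{KMS}. The
correspondence between Bethe equations and nested Wronskians is due to Mukhin
and Varchenko \cite{MV} for polynomials. An elliptic $sl_2$ version, using a
theorem of Borisov, Mukhin and Varchenko, is in \cite{TV}, and difference
versions appear in \cite{NRK,KLWZ}. The compactification used in Section 4
was studied by Ardila and Boocher \cite{AB}.

Section 2 fixes the notation. In Section 3 we invert the separating
transform, and in Section 4 we count the solutions for the momenta. The main
theorem is proved in Section 5, and the monodromy is studied in Section 6.
Section 7 treats the Ruijsenaars system and Section 8 concludes.

\section{The classical Calogero-Moser system}

Let $\s,\zeta,\wp$ be the Weierstrass functions of the lattice
$\Gamma=2\om_1\mathbb Z+2\om_2\mathbb Z$ \cite{WW}, and let $\equiv$ denote
congruence modulo $\Gamma$. Zeros and poles are always counted modulo
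$\Gamma$. With $\eta_\alpha=\zeta(\om_\alpha)$ we have
\begin{equation}
\s(t+2\om_\alpha)=-e^{2\eta_\alpha(t+\om_\alpha)}\s(t),\qquad
\eta_1\om_2-\eta_2\om_1=\tfrac12\pi{\rm i}.
\end{equation}
We also use
\begin{equation}\label{Phi}
\Phi(u,t)=\frac{\s(u+t)}{\s(u)\s(t)}=\frac1t+\zeta(u)+O(t).
\end{equation}
The CMS has canonical variables $p_i,q_i$, $i=1,\dots,N$, and the Hamiltonian
$\sum_ip_i^2+g^2\sum_{i\ne j}\wp(q_i-q_j)$. Its integrals of motion are the
spectral invariants of the Lax matrix \cite{K}
\begin{equation}\label{lax}
\LL(u)=\sum_ip_iE_{ii}-\g\sum_{i\ne j}\Phi(u,q_i-q_j)E_{ij},
\qquad \g={\rm i}g\neq0 .
\end{equation}
All variables are complex, and $N=n+1$ with $n\ge2$.

We say that a meromorphic function $\phi$ has {\it type} $(u,\l)$ if
\begin{equation}
\phi(t+2\om_\alpha)=e^{2\eta_\alpha u-2\om_\alpha\l}\phi(t),\qquad\alpha=1,2 .
\end{equation}
Examples are $e^{-\l t}\Phi(u,t-z)$ and $e^{-\l t}\s(t)/\s(t-u)$. Types add in
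products and in Wronskians. The following facts are classical.

\begin{lem}\label{type}
{\rm(a)} A nonzero function of type $(u,\l)$ has as many zeros as poles.

{\rm(b)} If $u\notin\Gamma$, a function of type $(u,\l)$ whose only poles are
simple poles at points $z_j$ equals $e^{-\l t}\sum_jb_j\Phi(u,t-z_j)$ with
constant $b_j$. In particular, it is zero if it has no poles.

{\rm(c)} Two types have equal multipliers if and only if they differ by an
integer combination of $(2\om_1,2\eta_1)$ and $(2\om_2,2\eta_2)$. Nonzero
functions with pairwise different multipliers are linearly independent.
\end{lem}
\proof For (a), integrate $\phi'/\phi$ around a period cell. For (b), subtract
the sum with the same residues and divide by $e^{-\l t}\Phi(u,t)$. The result
is elliptic, has at most one simple pole and vanishes at $0$, so it is zero.
Part (c) follows from the Legendre relation and the independence of
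eigenvectors of the translations. \qed

We need two properties of Wronskians. The first is Jacobi's identity
\begin{multline}\label{jacobi}
\Wr\bigl(\Wr(\phi_1,\dots,\phi_k),\Wr(\phi_1,\dots,\phi_{k-1},\phi)\bigr)\\
=\Wr(\phi_1,\dots,\phi_{k-1})\Wr(\phi_1,\dots,\phi_k,\phi).
\end{multline}
For the second, let $\phi_1,\dots,\phi_n$ be independent and put
\[
\phi_k^*=(-1)^{n-k}\,
\frac{\Wr(\phi_1,\dots,\widehat{\phi_k},\dots,\phi_n)}{\Wr(\phi_1,\dots,\phi_n)} .
\]
Then $\sum_k(\phi^*_k)^{(a)}\phi_k^{(b)}$ is $0$ for $a+b<n-1$ and $(-1)^a$
for $a+b=n-1$. Hence
\begin{equation}\label{dual}
\Wr(\phi_1^*,\dots,\phi_n^*)\Wr(\phi_1,\dots,\phi_n)=\pm1,\qquad
\phi_k^{**}=\pm\phi_k .
\end{equation}

\section{The separation of variables}

Put $x_i=q_i-q_N$ and $y_i=p_i$ for $i\le n$. The remaining canonical pair
$Q=q_N$, $P=\sum_{i=1}^Np_i$ is not changed by the separation. We call
$(u,v)$, $u\notin\Gamma$, a {\it separated pair} of $(x,y)$ if $\LL(u)$ has an
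eigenvector with eigenvalue $v$ and last component zero. This condition does
not involve $p_N$ and depends on $u$ only modulo $\Gamma$. It implies the
separation equation $\det(v-\LL(u))=0$. A point $u$ belongs to a separated
pair if and only if
\begin{equation}
\mathfrak B(u):=\det\bigl[(\LL(u)^{j-1})_{Nl}\bigr]_{j,l=1}^N=0,
\end{equation}
because the kernel of this matrix is the largest $\LL(u)$-invariant subspace
on which the last component vanishes.

By \cite{KNS}, a generic $(x,y)$ has $n$ separated pairs $(u_k,v_k)$, with
pairwise noncongruent $u_k$ and $\sum u_k\equiv\sum x_i$. These are the
separated variables. We therefore work on the set
\begin{equation}
\A=\Bigl\{(x,u)\in\C^{2n}:\ \sum_ix_i=\sum_ku_k,\ \
x_i,\,u_i,\,x_i-x_j,\,u_i-u_j\notin\Gamma\ \ (i\ne j)\Bigr\}.
\end{equation}
Given $(x,u)\in\A$, the problem is to solve
\begin{equation}\label{system}
\mathfrak B(u_k)=0,\qquad k=1,\dots,n,
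\end{equation}
for $y$, and to integrate the form $\sum y_i\,dx_i-\sum v_k\,du_k$. A common
shift of all $y_i$ and $v_k$ takes solutions to solutions, and we count
solutions up to this shift.

\begin{lem}\label{linear}
Let $\l=\zeta(u)-v/\g$. Then $(u,v)$ is a separated pair if and only if there
is a nonzero function $\phi$ of type $(u,\l)$, holomorphic away from the
points $x_i$, such that for some constants $c_i$
\begin{equation}\label{local}
\phi(0)=0,\qquad \phi(x_i+s)=c_i\Bigl(\frac1s+\frac{y_i}\g\Bigr)+O(s),
\quad i=1,\dots,n .
\end{equation}
\end{lem}
\proof By Lemma \ref{type} we may write
$\phi=e^{-\l t}\sum_jb_j\Phi(u,t-x_j)$. By (\ref{Phi}),
\[
e^{\l x_i}\phi(x_i+s)=\frac{b_i}s+\frac{v}{\g}\,b_i+
\sum_{j\ne i}\Phi(u,x_i-x_j)b_j+O(s).
\]
So the condition at $x_i$ is the $i$-th row of $\LL(u)b=vb$ for
$b=(b_1,\dots,b_n,0)^t$, and $\phi(0)=0$ is the last row. \qed

The conditions (\ref{local}) do not depend on the pair $(u,v)$, so we can
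apply them to all the pairs at once. Define
\begin{equation}\label{fk}
\l_k=\zeta(u_k)-\frac{v_k}\g,\qquad f_k(t)=e^{\l_kt}\s(t-u_k),\qquad
W_k=\Wr(f_1,\dots,f_k).
\end{equation}
Put $W_0=1$ and $W=W_n$, and let $W_{\hat k}$ be the Wronskian of all $f_l$
with $l\ne k$. The function $f_k/\s$ has type $(-u_k,-\l_k)$, so the $f_k$ are
independent and $W_k/(f_1\cdots f_k)$ is elliptic. Therefore
\begin{equation}\label{Wk}
W_k(t)=C_k\,e^{\Lambda_kt}\prod_{a=1}^k\s(t-w_{ka}),\qquad
\sum_{a=1}^kw_{ka}=U_k,\qquad C_k\ne0,
\end{equation}
where $\Lambda_k=\l_1+\dots+\l_k$ and $U_k=u_1+\dots+u_k$.

\begin{thm}\label{wronsk}
Let $(x,u)\in\A$ and $v\in\C^n$. There is a $y$ for which all $(u_k,v_k)$ are
separated pairs if and only if the zeros of $W$ are $x_1,\dots,x_n$. In this
case $(x,y)$ has no other separated pairs, $y$ is unique, and
\begin{equation}\label{mom}
\frac{y_i}\g=\zeta(x_i)+\frac{W_{\hat k}'(x_i)}{W_{\hat k}(x_i)}
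-\frac{W''(x_i)}{2W'(x_i)}
\end{equation}
for every $k$ with $W_{\hat k}(x_i)\ne0$. At least one such $k$ exists.
\end{thm}
\proof Consider $m$ independent functions satisfying (\ref{local}). After a
constant linear change, all but one of them vanish at $x_i$, and we can
arrange that their orders there are at least $-1,1,2,\dots,m-1$. In the same
way their orders at $0$ can be made at least $1,2,\dots,m$. So their Wronskian
has at most a simple pole at each $x_i$ and a zero of order at least $m$ at
$0$.

Suppose that the $(u_k,v_k)$ are separated pairs, with functions $\phi_k$ from
Lemma \ref{linear}. These are independent by Lemma \ref{type}(c). By Lemma
\ref{type}(a), $\Wr(\phi_1,\dots,\phi_n)$ has a zero of order exactly $n$ at
$0$, simple poles at all $x_i$, and no other zeros or poles. A further
separated pair would give a nonzero Wronskian with at least $n+1$ zeros and at
most $n$ poles, which is impossible.

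Taking $m=n-1$, we see that the only possible pole of $\phi_k^*$ is a simple
pole at $0$. Its type is $(-u_k,-\l_k)$, so by Lemma \ref{type}(b) it is a
nonzero multiple of $f_k/\s$. Now (\ref{dual}) gives
\begin{equation}\label{phik}
W={\rm const}\cdot\frac{\s^n}{\Wr(\phi_1,\dots,\phi_n)},\qquad
\phi_k={\rm const}\cdot\frac{\s\,W_{\hat k}}{W}.
\end{equation}
The first formula shows that the zeros of $W$ are the $x_i$. At least one
$\phi_k$ has a pole at $x_i$, and comparing the second formula with
(\ref{local}) gives (\ref{mom}).

Conversely, let $W$ have the zeros $x_1,\dots,x_n$, which are then simple.
The span of the $f_k$ has a basis with orders $0,1,\dots,n-2,n$ at $x_i$.
Among the Wronskians of $n-1$ elements of this basis, the one that omits the
last element is nonzero at $x_i$; call it $E$. The others vanish there to
order at least two. Hence $W_{\hat k}=a_kE+O((t-x_i)^2)$ with constants $a_k$.
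Define $y_i$ by requiring that $\s E/W$ have the expansion (\ref{local}) at
$x_i$. Then every $\phi_k=\s W_{\hat k}/W$ has this expansion. It is nonzero,
has type $(u_k,\l_k)$ and vanishes at $0$, so Lemma \ref{linear} applies. \qed

Thus the solutions of (\ref{system}) correspond one-to-one to the vectors
$\l$ for which $W$ has the prescribed zeros.

\section{The number of solutions}

Fix pairwise noncongruent $u_1,\dots,u_n$. Let $V$ be the $n$-dimensional
space of entire functions whose ratio to $\prod_k\s(t-u_k)$ is elliptic. A
point of $\PP(V)$ is the same as a set of $n$ zeros, with multiplicities,
whose sum is congruent to $U_n$. By Vandermonde's formula, the element
$\Th=e^{-\Lambda_nt}W$ of $V$ is
\begin{equation}\label{vander}
\Th(t)=\prod_{j<k}\bigl(\l_k-\l_j+\p_{t_k}-\p_{t_j}\bigr)
\prod_{l=1}^n\s(t_l-u_l)\Big|_{t_1=\dots=t_n=t}.
\end{equation}
We write $\Th_I$ for the same expression built from a subset $I$ of the
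indices, and $\Th_k$ when $I=\{1,\dots,k\}$. None of these functions vanishes
identically, whatever $\l$ is.

Let $X$ be the closure in $(\PP^1)^{n(n-1)/2}$ of the linear space of points
$(\l_k-\l_j)_{j<k}$. It is an irreducible projective variety of dimension
$n-1$. Its finite part is the space of $\l$ modulo a common shift.

\begin{thm}\label{degree}
The map $\l\mapsto[\Th]$ extends to a finite morphism $\pi:X\to\PP(V)$ of
degree $d_n=(n-1)!\,n^{n-2}$. Suppose that $(x,u)\in\A$ and
\begin{equation}\label{nonres}
\sum_{i\in I}x_i\not\equiv\sum_{k\in J}u_k\quad\mbox{whenever }0<|I|=|J|<n .
\end{equation}
Then (\ref{system}) has exactly $d_n$ solutions, counted with their
multiplicities in the fibre of $\pi$. For generic $x$ they are distinct.
\end{thm}
\proof Write $\l_k-\l_j=a_{jk}/b_{jk}$ and replace each factor in
(\ref{vander}) by $a_{jk}+b_{jk}(\p_{t_k}-\p_{t_j})$. The result is linear in
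each pair $(a_{jk},b_{jk})$, and by continuity it belongs to $V$ at every
point of $X$.

We show that it never vanishes on $X$. At a given point call $j$ and $k$
equivalent if $\l_k-\l_j$ is finite. Approximating the point by finite ones,
we see that this is an equivalence relation, and that inside each class the
coordinates are still differences of numbers $\l_k$. A factor with $j,k$ in
different classes is a nonzero constant. So our expression equals
\begin{equation}\label{factor}
{\rm const}\cdot\prod_{{\rm classes}\ I}\Th_I(t)\ \ne0 .
\end{equation}

Hence $\pi$ is a morphism, and the hyperplane class pulls back to
$H=\sum_{j<k}H_{jk}$, where $H_{jk}$ is the class of a point on the factor
$(j,k)$. Since $H$ is ample, $\pi$ is finite, of degree $H^{n-1}\cdot X$.
Since $H_{jk}^2=0$,
\begin{equation}
H^{n-1}\cdot X=(n-1)!\sum_{T}\deg\bigl(X\to(\PP^1)^T\bigr),
\end{equation}
where $T$ runs over the sets of $n-1$ edges of the complete graph on $n$
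vertices. If $T$ contains a cycle, the corresponding differences are
dependent and the term is $0$. If $T$ is a spanning tree, they are
coordinates on the finite part of $X$ and the term is $1$. By Cayley's
formula there are $n^{n-2}$ spanning trees, so $\deg\pi=d_n$.

At an infinite point of $X$ the product (\ref{factor}) has at least two
factors, and the zeros of $\Th_J$ add up to $\sum_{k\in J}u_k$. So under
(\ref{nonres}) the whole fibre lies in the finite part of $X$, which is
smooth. The multiplicities in such a fibre add up to $\deg\pi$, and they equal
$1$ outside a hypersurface in $\PP(V)$. It remains to apply Theorem
\ref{wronsk}. \qed

\section{The $A_n$ generating function}

Let $(x,u)\in\A$. A {\it pattern} is an array $w=(w_{ka})$,
$1\le a\le k\le n$, with
\begin{equation}
w_{na}=x_a,\qquad \sum_{a=1}^kw_{ka}=u_1+\dots+u_k .
\end{equation}
It has $(n-1)(n-2)/2$ free entries. Put
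\begin{equation}\label{kappa}
\k(w)=\prod_{k=1}^{n-1}
\frac{\prod_{a=1}^k\prod_{b=1}^{k+1}\s(w_{ka}-w_{k+1,b})}
{\prod_{1\le a<b\le k}\s^2(w_{ka}-w_{kb})}.
\end{equation}
A pattern is {\it stationary} if no factor in (\ref{kappa}) vanishes and $\k$
is stationary in the free entries. The second condition means that for each
$k<n$ the number
\begin{equation}\label{bethe}
\mu_k=\sum_b\zeta(w_{ka}-w_{k+1,b})+\sum_b\zeta(w_{ka}-w_{k-1,b})
-2\sum_{b\ne a}\zeta(w_{ka}-w_{kb}),
\end{equation}
which is $\p\log\k/\p w_{ka}$, does not depend on $a$. We identify patterns
whose rows agree up to order and modulo $\Gamma$. Since the row sums are
fixed, identified patterns have the same $\mu_k$.

Call $\l$ {\it regular} if each $W_k$ has simple zeros and $W_k$, $W_{k+1}$
have no common zero for $k<n$.

\begin{lem}\label{patterns}
{\rm(a)} For fixed $u$ the regular $\l$ form a nonempty Zariski open set.

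{\rm(b)} The zeros (\ref{Wk}) give a bijection between the regular $\l$,
modulo a common shift, for which $W$ has the zeros $x_1,\dots,x_n$, and the
stationary patterns. Under this bijection $\mu_k=\l_k-\l_{k+1}$.
\end{lem}
\proof (a) The set is open because $\Th_k$ is polynomial in $\l$. We choose
the $\l_k$ one at a time. Suppose that $\Th_k$ has simple zeros, none of them
at $u_{k+1},\dots,u_n$, as is true for $k=1$. As $\l_{k+1}\to\infty$ we have
$\l_{k+1}^{-k}\Th_{k+1}\to\Th_k(t)\s(t-u_{k+1})$, so $\Th_{k+1}$ inherits this
property. At a zero $w$ of $\Th_k$, expansion of $W_{k+1}$ along its last
column shows that $\Th_{k+1}(w)$ is a polynomial in $\l_{k+1}$ with leading
term $-\l_{k+1}^{k-1}\Th_k'(w)\s(w-u_{k+1})$. So it is nonzero for large
$\l_{k+1}$.

(b) For a pattern with no vanishing factor and any $\l$, put $T_0=1$ and
$T_k=e^{\Lambda_kt}\prod_a\s(t-w_{ka})$. The residue of
$T_{k-1}T_{k+1}/T_k^2$ at $w_{ka}$ vanishes if and only if
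$(\log T_{k-1}T_{k+1})'=T_k''/T_k'$ there. This says exactly that the right
side of (\ref{bethe}) equals $\l_k-\l_{k+1}$. By (\ref{jacobi}),
$W_{k-1}W_{k+1}/W_k^2$ is the derivative of a meromorphic function and has no
residues. So a regular $\l$ gives a stationary pattern, with
$\mu_k=\l_k-\l_{k+1}$.

Conversely, take a stationary pattern and define $\l$ by
$\l_k-\l_{k+1}=\mu_k$. We have to show that $T_k$ is proportional to $W_k$ for
all $k$. We prove by induction on $k=0,\dots,n-1$ that this holds for the
indices up to $k$, together with the following statement.
\begin{quote}
$(*)_k$\ \ Let $m>k$, and let $h$ be an entire function such that $h/(W_kf_m)$
is elliptic. If $k\ge1$, assume also that $hW_{k-1}/W_k^2$ has no residues.
Then $h$ is a constant multiple of $\Wr(f_1,\dots,f_k,f_m)$.
\end{quote}
Applied to $h=T_{k+1}$ and $m=k+1$, the statement $(*)_k$ shows that $T_{k+1}$
is proportional to $W_{k+1}$. So only $(*)_k$ needs proof.

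For $k=0$ the elliptic function $h/f_m$ has at most one simple pole and is
constant. Let $k\ge1$. The function $\rho=hW_{k-1}/W_k^2$ has the type of
$f_m/f_k$, namely $(u_k-u_m,\l_k-\l_m)$, and $u_k-u_m\notin\Gamma$. Choose $r$
of this type, with at most simple poles at the $w_{ka}$, so that $r'-\rho$ has
no poles. Then $r'=\rho$ by Lemma \ref{type}(b). The function $\wt h=rW_k$ is
entire, $\wt h/(W_{k-1}f_m)$ is elliptic, and
\begin{equation}\label{step}
\Wr(W_k,\wt h)=hW_{k-1}.
\end{equation}
If $k\ge2$, then at the zeros of $W_{k-1}$ the function $r$ is holomorphic and
$r'=0$. Since $W_kW_{k-2}/W_{k-1}^2$ has no residues, the same is true of its
product with $r$, which is $\wt hW_{k-2}/W_{k-1}^2$. By $(*)_{k-1}$, $\wt h$
is a multiple of $\Wr(f_1,\dots,f_{k-1},f_m)$. Comparing (\ref{step}) with
(\ref{jacobi}) we obtain $(*)_k$. \qed

Let $\A^\circ\subset\A$ be the set of $(x,u)$ over which $\pi$ has $d_n$
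distinct preimages, all finite and regular. The finite map $\pi$ depends
holomorphically on $u$, so by Theorem \ref{degree} and Lemma \ref{patterns}(a)
the complement of $\A^\circ$ is a proper analytic subset. As in \cite{KNS,M},
we resolve the constraint $\sum x_i=\sum u_k$ by using the variables
\begin{equation}
x_+=\frac1n\sum_ix_i,\quad u_+=\frac1n\sum_ku_k,\quad
\bar u_k=u_k-u_+,\quad v_+=\sum_kv_k .
\end{equation}
We can now state the main theorem.

\begin{thm}\label{main}
For $(x,u)\in\A^\circ$ there are exactly $(n-1)!\,n^{n-2}$ stationary
patterns, and they depend locally holomorphically on $(x,u)$. For any of them
define $\mf(v_+,\bar u_1,\dots,\bar u_{n-1};x_1,\dots,x_n)$ by
\begin{equation}\label{F}
\mf=v_+x_++{\rm i}g\log
\frac{\prod_i\s(x_i)}{\prod_k\s(u_k)\prod_{i<j}\s(x_i-x_j)}
+{\rm i}g\log\k(w),
\end{equation}
where $u_k=x_++\bar u_k$ and $\bar u_n=-\sum_{k<n}\bar u_k$. Then the equations
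\begin{equation}\label{gen}
y_i=\frac{\p\mf}{\p x_i},\qquad u_+=\frac{\p\mf}{\p v_+},\qquad
v_k-v_n=-\frac{\p\mf}{\p\bar u_k}\quad(k<n)
\end{equation}
define a canonical transform under which $(u_k,v_k)$ are the separated
variables of $(x,y)$. Different patterns give different solutions of
(\ref{system}), and every solution arises in this way. In particular,
(\ref{F}) generates the separating transform of the $A_n$ CMS near a generic
point of its phase space.
\end{thm}
\proof By Lemma \ref{patterns} the stationary patterns correspond to the $d_n$
unramified points of the fibre of $\pi$. This gives the first statement. By
Theorem \ref{wronsk} these points correspond to the solutions of
(\ref{system}).

Fix a pattern. Choose $\l$ with $\l_k-\l_{k+1}=\mu_k$, the common shift being
fixed by $v_+$. Let $v_k=\g(\zeta(u_k)-\l_k)$, and let $y$ be given by Theorem
\ref{wronsk}. Since $W_{n-1}(x_i)\ne0$, we can use (\ref{mom}) with $k=n$.
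Substituting (\ref{Wk}) we get
\begin{equation}\label{y}
\frac{y_i}\g=-\l_n+\zeta(x_i)-\sum_{j\ne i}\zeta(x_i-x_j)
+\sum_{a=1}^{n-1}\zeta(x_i-w_{n-1,a}).
\end{equation}
By stationarity the $k$-th row, $k<n$, contributes $\mu_k\,dU_k$ to $d\log\k$.
Summing by parts,
\begin{equation}\label{dk}
d\log\k=\sum_{k=1}^n(\l_k-\l_n)\,du_k
+\sum_{i=1}^n\sum_{a=1}^{n-1}\zeta(x_i-w_{n-1,a})\,dx_i .
\end{equation}
From (\ref{y}) and (\ref{dk}),
\[
d(\mf-v_+x_+)=\sum_i(y_i+\g\l_n)\,dx_i-\sum_k(v_k+\g\l_n)\,du_k .
\]
The terms with $\l_n$ cancel because $\sum x_i=\sum u_k$. Thus
\begin{equation}\label{oneform}
d(\mf-v_+x_+)=\sum_iy_i\,dx_i-\sum_kv_k\,du_k,
\end{equation}
so the transform is canonical. Since
$\sum_kv_k\,du_k=v_+du_++\sum_{k<n}(v_k-v_n)\,d\bar u_k$ and $u_+=x_+$, the
identity (\ref{oneform}) is equivalent to (\ref{gen}).

Finally, a generic $(x,y)$ lies over a point of $\A$ by \cite{KNS}. Since
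$\pi$ is finite, the points $(x,y)$ over $\A\setminus\A^\circ$ form a set of
dimension less than $2n$. This proves the last statement. \qed

For $n=2$ there are no free entries and $\k=\s(u_1-x_1)\s(u_1-x_2)$, which is
the result of \cite{KNS}. For $n=3$ put $w_{21}=u_1-z$, $w_{22}=u_2+z$,
$s=u_2-u_1$ and $t_i=x_i-u_1$. Then
\begin{equation}
\k=\frac{\s(z)\s(z+s)}{\s^2(2z+s)}\prod_{i=1}^3\s(z+t_i)\s(z+s-t_i),
\end{equation}
which is the function of \cite{M}. So the generating function found there has
six branches, and they exhaust the solutions of (\ref{system}).

\section{The monodromy of the generating function}

Loops in $\A^\circ$ permute the $d_n$ stationary patterns. Let $G_n$ be the
resulting group. It is the monodromy group of the gradient of $\mf$.

\begin{thm}\label{monodromy}
The group $G_n$ is transitive. The group $G_3$ contains the alternating group
on six letters, and $G_n$ is not solvable for any $n\ge3$.
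\end{thm}
\proof {\it Transitivity.} Fix $u$. Consider the pairs $(\l,x)$, with $\l$
taken modulo a shift, such that $\Th$ has simple zeros $x_1,\dots,x_n\in\C$
and $\sum x_i=U_n$. It is enough to prove that this manifold is connected,
since it then stays connected after a proper analytic subset is removed. It
is a Galois covering of a Zariski open set of $\l$'s. The group of the
covering is generated by the reflections
$(x_a,x_b)\mapsto(x_b+\om,x_a-\om)$, $\om\in\Gamma$, so we have to realize each
of them by a loop in $\l$.

The region where all $|\l_j-\l_k|$ are large is connected, and by
(\ref{factor}) one zero $x_k$ stays near each $u_k$ throughout it. We may
therefore base our loops anywhere in this region. Move the $\l_l$ with
$l\ne a,b$ far from each other and from $\l_a,\l_b$. Then $[\Th]$ is close to
$[\Th_{\{a,b\}}\prod_{l\ne a,b}\s(t-u_l)]$. Since $d_2=1$, the zeros of
$\Th_{\{a,b\}}$ run over all pairs with sum $u_a+u_b$, and they determine
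$\l_b-\l_a$. Join a pair near $(u_a,u_b)$ to its reflection by a path that
avoids $x_a\equiv x_b$ and all the points $u_l$. This path defines a closed
loop in $\l_b-\l_a$ with the required monodromy.

{\it The case $n=3$.} Put $m=(u_1+u_2)/2$, $b_0=u_1-m$ and $b_i=x_i-m$. These
five numbers are linear coordinates on $\A$. Write the second row as $m\pm z$
and put $Z=\wp(z)$. The identities
$\s(z+b)\s(z-b)=\s^2(z)\s^2(b)(\wp(b)-\wp(z))$ and
$\s(2z)=-\wp'(z)\s^4(z)$ show that, up to a factor independent of $z$,
\[
\k=\frac{\prod_{i=0}^3(Z-\wp(b_i))}{\prod_{j=1}^3(Z-e_j)}
=Z+r_0+\sum_{j=1}^3\frac{r_j}{Z-e_j},
\]
where $e_j$ are the values of $\wp$ at the half-periods. The stationary
patterns are the solutions of $\sum_jr_j(Z-e_j)^{-2}=1$. They form a plane
section of the curve $Z\mapsto((Z-e_j)^{-2})_{j=1}^3$. This parameterization is
birational, because $(Z-e_1)^2-(Z-e_2)^2$ is linear in $Z$, and the curve has
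degree $6$ and lies in no plane. By the uniform position theorem
\cite[Ch.~III, \S1]{ACGH}, the monodromy group of the hyperplane sections of an
irreducible nondegenerate complex projective curve is the full symmetric group.
So the monodromy over the space of $(r_0,\dots,r_3)$ is $S_6$. The map
$(b_0,\dots,b_3)\mapsto(r_0,\dots,r_3)$ is a branched Galois covering with the
solvable group $(\Gamma\rtimes\mathbb Z_2)^4\rtimes S_4$. Hence $G_3$ is a
normal subgroup of $S_6$ with solvable quotient, and so contains the
alternating group.

{\it Induction.} We show that a subgroup of $G_n$ maps onto $G_{n-1}$. Take
finitely many smooth loops of the rank $n-1$ problem that generate $G_{n-1}$.
Choose $u_n\notin\Gamma$ not congruent to any coordinate of any point on them.
Put $\delta=1/(\l_n-\l_1)$. By (\ref{vander}),
\[
\delta^{n-1}\Th(t)=\Th_{n-1}(t)\s(t-u_n)+O(\delta),\qquad
\delta^{n-1}\Th(u_n)=(n-1)\Th_{n-1}(u_n)\,\delta+O(\delta^2).
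\]
So at $\delta=0$ the map $\pi$ restricts to the map of rank $n-1$, with values
in the hyperplane $x_n=u_n$, and along our loops it is transversal to this
hyperplane. It is therefore locally biholomorphic there. Append the
coordinates $x_n=u_n$ to the loops and push them slightly into $\A^\circ$,
keeping a common base point. The $d_{n-1}$ solutions near $\delta=0$ are then
permuted among themselves exactly as in rank $n-1$. \qed

A function obtained from single-valued functions by arithmetic operations and
radicals has a solvable monodromy group. So for four or more particles the
gradient of $\mf$ has no expression of this kind. In particular, the
stationary point in (\ref{F}) cannot be eliminated to leave a formula like the
one for $A_2$.

\section{The Ruijsenaars system}

Let $\e$ be a parameter with $m\e\notin\Gamma$ for all integers $m\ge1$. We use
the Lax matrix of \cite{R} in the gauge of \cite{KNS},
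\begin{equation}\label{laxR}
\LL_{ij}(u)=h_i\,\Phi(u,q_i-q_j+\e),\qquad
h_i=e^{p_i}\prod_{j\ne i}\frac{\s(q_i-q_j-\e)}{\s(q_i-q_j)},
\end{equation}
and assume that $q_i-q_j\not\equiv m\e$ for $i\ne j$, $|m|\le n$. The variables
$x,y$ and the separated pairs are defined as in Section 3, with $v\ne0$. The
variable conjugate to $u_k$ is now $\log v_k$. In place of (\ref{fk}) put
\begin{equation}
v_k=e^{\l_k\e},\qquad f_k(t)=e^{\l_kt}\s(t-u_k),\qquad
W_k(t)=\det\bigl[f_l(t-j\e)\bigr]_{j,l=1}^k .
\end{equation}
As before, $W=W_n$, and $W_{\hat k}$ is the determinant of order $n-1$ built
from the $f_l$ with $l\ne k$. The row sums of a pattern are now
$U_k+k(k+1)\e/2$.

Let $S(z)$ be a primitive of $\log(\s(z+\e)/\s(z))$, and put
\begin{equation}\label{Y}
\Y(w)=\sum_{k=1}^{n-1}\sum_{a,b}S(w_{ka}-w_{k+1,b})
-\sum_{k=1}^{n}\sum_{a\ne b}S(w_{ka}-w_{kb}).
\end{equation}
A pattern is stationary if no argument of $S$ in (\ref{Y}) is congruent to $0$
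or $-\e$, and $\exp(\p\Y/\p w_{ka})$ is independent of $a$ for each $k<n$. To
allow for the choice of logarithms, we regard $\Y$ as defined up to
$2\pi{\rm i}\sum m_{ka}w_{ka}$ with integers $m_{ka}$.

\begin{thm}\label{ruij}
Let $(x,u)$ be generic subject to $\sum x_i=\sum u_k+n(n+1)\e/2$.

{\rm(a)} There is a $y$ for which all $(u_k,v_k)$ are separated pairs if and
only if the zeros of $W$ are $x_1,\dots,x_n$. The numbers $e^{y_i}$ are then
unique.

{\rm(b)} Up to a common factor there are exactly $(n-1)!\,n^{n-2}$ such
vectors $v$.

{\rm(c)} They correspond bijectively to the stationary patterns, and
\begin{equation}\label{betheR}
\frac{v_k}{v_{k+1}}=\exp\frac{\p\Y}{\p w_{ka}},\qquad
e^{y_i}=\s(\e)\,v_n\exp\Bigl(-\frac{\p\Y}{\p w_{ni}}\Bigr).
\end{equation}
The stationary value of $\Y$ generates the separating transform:
\begin{equation}\label{formR}
\sum_iy_i\,dx_i-\sum_k\log v_k\,du_k
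=d\Bigl(\log\s(\e)\sum_ix_i-\Y(w)\Bigr).
\end{equation}
\end{thm}
\proof We first show that nonzero functions $\phi_1,\dots,\phi_m$ of types
$(u_k,\l_k)$, with noncongruent $u_k$, have a nonzero Casoratian
$C=\det[\phi_k(t+j\e)]_{0\le j<m}$. In a counterexample with minimal $m$ we
would have $\phi_m=\sum_{k<m}c_k\phi_k$, with $\e$-periodic $c_k$ given by
Cramer's rule. So $c_k$ has type $(u_m-u_k,\l_m-\l_k)$. Its set of poles is
finite modulo $\Gamma$ and invariant under $\e$, hence empty. By Lemma
\ref{type}(b) all $c_k$ vanish, a contradiction. Applying this to $f_k/\s$, we
see that no Casoratian of the $f_k$ vanishes identically. So (\ref{Wk}) holds,
with the new row sums.

(a) Write $\phi=e^{-\l t}\sum_jb_j\Phi(u,t-x_j)$ with $v=e^{\l\e}$. The
equation $\LL(u)b=vb$ with $b_N=0$ becomes
\begin{equation}\label{localR}
\phi(\e)=0,\qquad \mathop{\rm res}_{t=x_i}\phi=h_i\,\phi(x_i+\e),
\quad i=1,\dots,n.
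\end{equation}
The Casoratian of $m\le n$ such functions vanishes at $t=(1-j)\e$ for
$0\le j<m$. It has no pole at $t=x_i-j\e$ for $j<m-1$, since the residue of
row $j$ is proportional to row $j+1$. So its only possible poles are simple
poles at $x_i-(m-1)\e$.

Suppose that the $(u_k,v_k)$ are separated pairs. By Lemma \ref{type}(a), for
$m=n$ the points just listed are exactly the zeros and poles of $C$. Define
$\phi_k^*$ by
\begin{equation}\label{dualR}
\sum_k\phi_k^*(t)\,\phi_k(t+j\e)=\delta_{j0},\qquad j=0,\dots,n-1 .
\end{equation}
Then $\phi_k^*=\pm C_{\hat k}(t+\e)/C(t)$, where $C_{\hat k}$ is the Casoratian
without $\phi_k$. Its only possible pole is a simple pole at $t=\e$, so it is
a nonzero multiple of $f_k(t-\e)/\s(t-\e)$. By (\ref{dualR}) the matrix with
entries $\sum_k\phi_k^*(t+i\e)\phi_k(t+j\e)$, $0\le i,j<n$, is triangular with
unit diagonal. Hence $\det[\phi_k^*(t+i\e)]=1/C(t)$, which says that the zeros
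of $W$ are the $x_i$. Replacing $t$ by $t-j\e$ in (\ref{dualR}) and solving
for $\phi_k$, we get
\begin{equation}\label{phiR}
\phi_k={\rm const}\cdot\frac{\s(t-\e)\,W_{\hat k}(t-\e)}{W(t)}.
\end{equation}
Some $\phi_k$ has a pole at $x_i$, so (\ref{localR}) determines $h_i$, and
with it $e^{y_i}$.

Conversely, let $W$ have the zeros $x_i$, and define $\phi_k$ by (\ref{phiR}).
It has type $(u_k,\l_k)$ and vanishes at $\e$. Up to signs, the vectors
$(W_{\hat k}(x_i-\e))_k$ and $(W_{\hat k}(x_i))_k$ are two columns of the
adjugate of the singular matrix $[f_l(x_i-j\e)]$. So they are proportional.
They are nonzero because $W(x_i-\e)$ and $W(x_i+\e)$ are nonzero. Hence
(\ref{localR}) holds with a number $h_i\ne0$ independent of $k$.

(b) Let $D_l$ be the shift $t_l\mapsto t_l-\e$. Up to a factor independent of
$t$, the function $\Th=e^{-\Lambda_nt}W$ equals
\[
\prod_{j<k}(v_jD_k-v_kD_j)\prod_{l=1}^n\s(t_l-u_l-\e)\Big|_{t_1=\dots=t_n=t}.
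\]
Let $X$ now be the closure of the set of points $((v_j:v_k))_{j<k}$,
$v\in(\C^*)^n$, in $(\PP^1)^{n(n-1)/2}$. At a point of $X$ the indices fall
into classes inside which the ratios are finite and nonzero, and the classes
are ordered by the size of the $v_k$. A factor with $j,k$ in different classes
reduces to the shift of the variable in the smaller class. So all variables of
one class are shifted equally, and $\Th$ becomes a product of shifted
Casoratians, which is nonzero. The ratios along a spanning tree determine $v$
up to a factor, and those along a cycle are dependent. The proof of Theorem
\ref{degree} therefore gives a finite morphism of degree $d_n$. Its generic
fibre is reduced and lies in the set where all ratios are finite and nonzero.

(c) We first check that for generic $u,v$ the zeros of the $W_k$ avoid the
singularities of $\Y$. Put $\Th_k=e^{-\Lambda_kt}W_k$. The extreme coefficients
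of $\Th_{k+1}$, as a Laurent polynomial in $v_{k+1}$, are nonzero multiples of
\[
\Th_k(t)\,\s(t-u_{k+1}-(k+1)\e)\qquad\mbox{and}\qquad
\Th_k(t-\e)\,\s(t-u_{k+1}-\e).
\]
Suppose that no two zeros of $\Th_k$ differ by $0$ or $\e$, and let $u_{k+1}$
be generic. The first coefficient shows that $\Th_{k+1}$ has the same property
for small $v_{k+1}$. If $w$ is a zero of $\Th_k$, the first coefficient is
nonzero at $w+\e$ and the second at $w$. So
$\Th_{k+1}(w)\Th_{k+1}(w+\e)\ne0$ for generic $v_{k+1}$, and the claim follows
by induction. By finiteness it holds for all $d_n$ solutions over a generic
$(x,u)$.

Let $\wt W_k$ be $W_k$ with $f_k$ replaced by $f_{k+1}$. The Desnanot-Jacobi
identity, which replaces (\ref{jacobi}), reads
\begin{equation}\label{DJ}
\frac{W_{k+1}(t)W_{k-1}(t-\e)}{W_k(t)W_k(t-\e)}
=\frac{\wt W_k(t-\e)}{W_k(t-\e)}-\frac{\wt W_k(t)}{W_k(t)}.
\end{equation}
So the left side has opposite residues at $w=w_{ka}$ and at $w+\e$. By
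(\ref{Wk}) this condition is
\[
\prod_b\frac{\s(w-w_{k+1,b}+\e)}{\s(w-w_{k+1,b})}
\prod_b\frac{\s(w-w_{k-1,b})}{\s(w-w_{k-1,b}-\e)}
\prod_{b\ne a}\frac{\s(w-w_{kb}-\e)}{\s(w-w_{kb}+\e)}=\frac{v_k}{v_{k+1}},
\]
which is the first equation in (\ref{betheR}).

For the converse we repeat the induction of Lemma \ref{patterns}. In $(*)_k$
we require $h$ to have the quasi-periodicity of the Casoratian of
$f_1,\dots,f_k,f_m$, and
\[
\rho=\frac{h(t)\,W_{k-1}(t-\e)}{W_k(t)\,W_k(t-\e)}
\]
to have opposite residues at each $w_{ka}$ and $w_{ka}+\e$. Lemma
\ref{type}(b) gives a function $r$, with at most simple poles at the $w_{ka}$,
such that $r(t-\e)-r(t)=\rho(t)$. At a zero $w'$ of $W_{k-1}$ we have
$\rho(w'+\e)=0$, so $r(w')=r(w'+\e)$. Hence $\wt h=rW_k$ satisfies the residue
condition of $(*)_{k-1}$, and (\ref{DJ}) with $f_m$ in place of $f_{k+1}$
completes the step.

Finally, substitute (\ref{phiR}) with $k=n$ into (\ref{localR}) and use
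(\ref{laxR}) and (\ref{Wk}). The result is
\[
e^{y_i}=\s(\e)\,v_n\prod_{a=1}^{n-1}
\frac{\s(x_i-w_{n-1,a}-\e)}{\s(x_i-w_{n-1,a})}
\prod_{j\ne i}\frac{\s(x_i-x_j+\e)}{\s(x_i-x_j-\e)},
\]
which is the second equation in (\ref{betheR}). Choose the integers $m_{ka}$
so that (\ref{betheR}) holds for the logarithms. Then
\[
d\Y=\sum_{k<n}(\log v_k-\log v_{k+1})\,dU_k
+\sum_i\bigl(\log v_n+\log\s(\e)-y_i\bigr)\,dx_i .
\]
Since $\sum dx_i=dU_n$, summation by parts gives (\ref{formR}). \qed

\section{Conclusion}

We have found the generating function of the separating transform for the
classical elliptic Calogero-Moser and Ruijsenaars systems in every rank. The
Riemann surface of the $A_3$ function of \cite{M} is the case $n=3$ of an
explicit covering of degree $(n-1)!\,n^{n-2}$, given by the zeros of one
determinant. The same determinant inverts the transform.

We have not determined the group $G_n$ exactly, and it is natural to ask
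whether it is the full symmetric group. We have also not considered the
quantum problem. The classical limit of a quantum separating kernel should be
given by (\ref{F}), which suggests an integral of a power of $\k$ over
patterns, as in the $A_3$ kernel of \cite{M}.

\end{document}
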